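\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\one}{\mathbf 1}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\rto}{\dashrightarrow}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}

\title[Primitivity and dense orbits]{On primitivity and Zariski dense orbits of birational automorphisms of Calabi-Yau varieties}
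\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a birational automorphism of a minimal Calabi-Yau variety to be primitive, with no semi-ampleness hypothesis, and we determine all primitive birational automorphisms of Calabi-Yau manifolds of Wehler type. We also construct Zariski dense orbits over countable fields. In particular, they exist on general Wehler manifolds of every dimension over $\Qb$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero. It may be countable unless we say otherwise. The main results are Theorems \ref{A} and \ref{B}, which concern all minimal Calabi-Yau varieties, and Theorems \ref{C} and \ref{D}, which concern those of Wehler type. They strengthen Theorems 1.6 and 1.9\,(1) of Oguiso \cite{Og26}.

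Let $V$ be a projective variety of dimension $d\ge2$ over $k$, and let $f\in\Bir(V)$. We write $Z_f$ for the set of $x\in V(k)$ whose forward orbit avoids the indeterminacy locus of $f$ and is Zariski dense. The following notion is due to D.-Q. Zhang \cite{Zh09}.

\begin{definition}
The map $f$ is \emph{primitive} if there are no dominant rational maps $\pi:V\rto B$ and $f_B:B\rto B$ with $0<\dim B<d$ and $\pi\circ f=f_B\circ\pi$.
\end{definition}

\begin{question}\label{Q}
Which $f$ are primitive? Does a primitive $f$ have a Zariski dense orbit?
\end{question}

For uncountable $k$, the second question is answered by Amerik and Campana \cite{AC08} (see also \cite{BGR17}): $Z_f\ne\emptyset$ if and only if every $f$-invariant rational function is constant. Over $\Qb$ this equivalence is the Zariski dense orbit conjecture. Matsuzawa and Xie \cite{MX25} proved it for birational maps whose dynamical degrees satisfy $d_3(f)<d_1(f)$.

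\begin{definition}
A projective variety $V$ is a \emph{minimal Calabi-Yau variety} if it has $\Q$-factorial terminal singularities, $K_V\equiv0$ and $H^1(V,\sO_V)=0$. We call a Weil divisor $D$ \emph{movable} if it is effective and nonzero and $|D|$ has no fixed component. We denote by $\Phi_f$ the characteristic polynomial of $f^*$ on $N^1(V)_\Q$.
\end{definition}

Let $V$ be a minimal Calabi-Yau variety with $d\ge3$ and $\rho(V)\ge2$, and let $k$ be uncountable. Building on \cite{LB19} and \cite{Og18}, Oguiso \cite[Theorem 1.6]{Og26} proved that $f$ is primitive, and hence $Z_f\neq\emptyset$, under two hypotheses:
\begin{enumerate}
\item[(i)] every movable divisor becomes semi-ample on some minimal model of $V$;
\item[(ii)] $\Phi_f$ is irreducible over $\Q$, or is the product of an irreducible polynomial of degree at least $2$ and $x+a$ with $a>0$.
\end{enumerate}
Our first theorem drops (i) and replaces (ii) by a condition that is also necessary.

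\begin{theorem}\label{A}
Let $V$ be a minimal Calabi-Yau variety of dimension $d\ge2$, and let $f\in\Bir(V)$ have infinite order. The following are equivalent.
\begin{enumerate}
\item $f$ is primitive.
\item For every movable divisor $D$, the divisor $D+f^*D+\dots+(f^{d-1})^*D$ is big.
\item Every $f^*$-stable subspace of $N^1(V)_\Q$ that contains the class of a movable divisor contains a big class.
\end{enumerate}
If they hold and $k$ is uncountable, then $Z_f\ne\emptyset$.
\end{theorem}

\begin{corollary}\label{Acor}
Let $V$ and $f$ be as in Theorem \ref{A}. Suppose that at most one irreducible factor of $\Phi_f$ over $\Q$, counted with multiplicity, has a positive real root. Then $f$ is primitive.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item If $\Phi_f(1)\ne0$, then $f$ has infinite order, since a map of finite order fixes a big class. So Corollary \ref{Acor} contains Oguiso's theorem. It allows any number of further factors without positive roots.
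\item ``At most one'' cannot be replaced by ``at most two'', as the product of two maps satisfying (ii) shows. Moreover, $\Phi_f$ alone does not determine whether $f$ is primitive (Remark \ref{samepoly}).
\item Hypothesis (i) follows from the existence of good minimal models, and proofs of abundance statements have recently been announced (see e.g.\ \cite{OA26}). We use none of them. The idea of attaching an $f^*$-stable subspace to a fibration is Lo Bianco's \cite{LB19}. We apply it to the given fibration and do not pass to the relative Iitaka fibration.
\end{enumerate}
\end{remark}

We turn to countable fields. By a \emph{periodic point} we mean a smooth point $o$ such that some iterate $f^m$, $m\geq 1$, is a local isomorphism at $o$ and fixes $o$. Its \emph{multipliers} are the eigenvalues $\alpha_1,\dots,\alpha_d$ of $Df^m$ at $o$. Amerik, Bogomolov and Rovinsky \cite{ABR11} found dense orbits over $\Qb$ when the multipliers are multiplicatively independent. This never happens on a Calabi-Yau variety, where $\alpha_1\cdots\alpha_d$ is a root of unity. The next theorem allows this one relation.

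\begin{theorem}\label{B}
Let $V$ be a minimal Calabi-Yau variety of dimension $d\ge2$ over $k$, and let $f\in\Bir(V)$ be primitive. Let $o$ be a periodic point with multipliers $\alpha_1,\dots,\alpha_d$, and let $K\subset k$ be a finitely generated field of definition of $V$, $f$ and $o$. Then $Z_f\ne\emptyset$ in each of the following cases.
\begin{enumerate}
\item For some prime $p$ and some embedding $K(\alpha_1,\dots,\alpha_d)\hookrightarrow\Qb_p$, the $\alpha_i$ are units and their logarithms span a $\Q_p$-vector space of dimension $d-1$.
\item $K$ is a number field, the $\alpha_i$ generate a group of rank $d-1$, and some element of $\mathrm{Gal}(\overline K/K)$ permutes them in a $d$-cycle.
\end{enumerate}
\end{theorem}

We prove Theorem \ref{A} and Corollary \ref{Acor} in Section \ref{sA}. Theorem \ref{B} is proved in Section \ref{sB}, by means of the normal form of Section \ref{sNF}.

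\begin{definition}
Let $d\ge3$, and let $P$ be the projective space of hypersurfaces of multidegree $(2,\dots,2)$ in $(\BP^1)^{d+1}$. We use coordinates $x_0,\dots,x_d$. For $V\in P(k)$, let $p_j:V\to(\BP^1)^d$ forget $x_j$, and let $\iota_j$ be the covering involution of $p_j$. We say that $V$ is \emph{of Wehler type} if it is smooth, $\Aut(V)$ is trivial, and no $p_j$ contracts a divisor.
\end{definition}

A general member of $P$ is of Wehler type, and then $\Bir(V)$ is the free product of the groups $\langle\iota_j\rangle\simeq\Z/2$ \cite{CO15}. Oguiso \cite[Theorem 1.9\,(1)]{Og26} showed that this group has primitive elements, among them the Coxeter element $w=\iota_d\cdots\iota_1\iota_0$. We find all of them.

\begin{theorem}\label{C}
Let $V$ be of Wehler type and $f\in\Bir(V)$. The following are equivalent.
\begin{enumerate}
\item $f$ is primitive.
\item Every $f$-invariant rational function is constant.
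\item A cyclically reduced word conjugate to $f$ contains all of $\iota_0,\dots,\iota_d$.
\end{enumerate}
For uncountable $k$, they are also equivalent to $Z_f\neq\emptyset$.
\end{theorem}

\begin{theorem}\label{D}
Let $d\ge3$.
\begin{enumerate}
\item There is a dense Zariski open subset $\mathcal U\subset P$, defined over $\Q$, with the following property. For every $k$, including $k=\Qb$, every $V\in\mathcal U(k)$ is of Wehler type and has infinitely many primitive $f\in\Bir(V)$ with $Z_f\ne\emptyset$.
\item Let $K$ be a number field. For all $V\in P(K)$ outside a thin set, the Coxeter element $w$ has a Zariski dense orbit in $V(\Qb)$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For $d\ge4$, the theorem of \cite{MX25} applies to no birational automorphism of a Wehler manifold. Indeed, $f^*$ preserves a nondegenerate quadratic form on $N^1(V)$, so $d_1(f)=d_1(f^{-1})=d_{d-1}(f)$. Log-concavity then gives $d_3(f)\ge d_1(f)$.
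\item Our answer to the second part of Question \ref{Q} is partial. We do not prove that \emph{every} primitive $f$ has a dense orbit over $\Qb$, even for $V$ of Wehler type.
\end{enumerate}
\end{remark}

Theorems \ref{C} and \ref{D} are proved in Sections \ref{sC} and \ref{sD}.

\section{Preliminaries on algebraic dynamics}

\subsection{Equivariant fibrations}

A map $f\in\Bir(V)$ is not primitive if and only if there is a field $k\subset E\subset k(V)$ with $f^*E\subset E$ and $0<\mathrm{trdeg}_kE<d$. We may replace $E$ by its algebraic closure in $k(V)$. Then $f^*E=E$, and the corresponding map $V\rto B$ has irreducible general fibers. We call such a map an \emph{$f$-equivariant fibration}.

Over $\C$, the next lemma follows from \cite{AC08} and a result of Lo Bianco \cite{LB19} (see also \cite[Proposition 2.3]{Og18}). We include a short proof over $k$.

\begin{lemma}\label{gentype}
Let $\pi:V\rto B$ be an $f$-equivariant fibration whose general fiber is of general type and has positive dimension. Then there is a nonconstant $f$-invariant rational function on $V$.
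\end{lemma}

\begin{proof}
We may assume that $V$ is smooth and $\pi$ is a morphism. Choose a birational pluricanonical system on the generic fiber, and a basis of it over $k(B)$. This gives $\phi:V\rto\BP^N$, mapping a general fiber $V_b$ birationally onto a subvariety $Y_b$. Put
\[
\psi(v)=([Y_{\pi(v)}],\phi(v))\in\mathrm{Hilb}(\BP^N)\times\BP^N,\qquad G=\mathrm{PGL}_{N+1}.
\]
The birational maps that $f$ induces between general fibers act linearly on pluricanonical forms. Hence $\psi(f(v))\in G\cdot\psi(v)$ for general $v$.

Let $W$ be the closure of $G\cdot\psi(V)$. If $W$ had a dense orbit, then for general $b$ the stabilizer of $Y_b$ in $G$ would have a dense orbit in $Y_b$. This is impossible, because $\Bir(Y_b)$ is finite \cite[Corollary 14.3]{Ue75}. By Rosenlicht's theorem \cite{Ro56}, $W$ therefore carries a nonconstant $G$-invariant rational function. Since $G\cdot\psi(V)$ is dense in $W$, its pullback by $\psi$ is defined and nonconstant. This pullback is $f$-invariant.
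\end{proof}

\subsection{Divisors on minimal Calabi-Yau varieties}\label{sdiv}

Let $V$ be a minimal Calabi-Yau variety. Every $f\in\Bir(V)$ is an isomorphism in codimension one \cite{Ka08}. So $f^*$ acts on Weil divisors and on $N^1(V)_\Q$, compatibly with composition, and it preserves effective, movable and big divisors. As $H^1(V,\sO_V)=0$, every numerically trivial divisor has a principal multiple. In particular $V$ has Kodaira dimension $0$ and is not uniruled.

Let $\Lambda\subset k(V)$ be a finite-dimensional subspace containing $1$. Let $D_\Lambda$ be the smallest Weil divisor such that $\dv(\phi)+D_\Lambda\ge0$ for all nonzero $\phi\in\Lambda$. It is movable if $\Lambda\ne k$, it increases with $\Lambda$, and
\begin{equation}\label{DL}
D_{\Lambda\Lambda'}=D_\Lambda+D_{\Lambda'},\qquad f^*D_\Lambda=D_{f^*\Lambda}.
\end{equation}
Here $\Lambda\Lambda'$ is the span of the products.

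\begin{lemma}\label{finord}
If $f^*D=D$ for a big Weil divisor $D$, then $f$ has finite order.
\end{lemma}

\begin{proof}
For suitable $m$, the space $H^0(V,mD)$ maps $V$ birationally onto some $V'\subset\BP^N$, and $f$ acts linearly on this space. Thus $f$ is induced by an element of the linear algebraic group of projective transformations preserving $V'$. This group is finite, since $V'$ is not uniruled.
\end{proof}

The following is a special case of a theorem of Cantat \cite{Ca10}.

\begin{lemma}\label{perdiv}
A primitive $f$ has only finitely many periodic prime divisors.
\end{lemma}

\begin{proof}
The sum over the orbit of a periodic prime divisor is an invariant divisor. If there were more than $\rho(V)$ orbits, a nonzero integral combination of these sums would be principal, say equal to $\dv(\phi)$. Then $f^*\phi\in k^\times\phi$, so $f^*$ would preserve $k(\phi)$. This contradicts primitivity.
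\end{proof}

\section{A normal form for volume preserving $p$-adic vector fields}\label{sNF}

Let $L$ be a finite extension of $\Q_p$, with $|p|=1/p$. Let $z=(z_1,\dots,z_d)$ with $d\ge2$, and put
\[
\partial_i=\partial/\partial z_i,\qquad u=z_1\cdots z_d,\qquad \one=(1,\dots,1).
\]
The result of this section is a $p$-adic case of Bruno's convergence theorem \cite{Br71}, and the proof follows his iteration. Invariance of a volume form is what supplies his condition A.

\begin{proposition}\label{NF}
Let $\theta$ be a convergent vector field over $L$ that vanishes at $0$ and has linear part $S=\sum\omega_iz_i\partial_i$. Assume that
\[
\{n\in\Q_p^d\mid\langle n,\omega\rangle=0\}=\Q_p\one,
\]
and that $\theta$ preserves a formal form $h\,dz_1\wedge\dots\wedge dz_d$ with $h(0)\ne0$. Then a convergent change of coordinates, tangent to the identity, transforms $\theta$ into
\[
\sum_i\omega_i(u)z_i\partial_i,
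\]
where the $\omega_i(u)$ are convergent series with $\omega_i(0)=\omega_i$ and $\sum_i\omega_i(u)=0$.
\end{proposition}

\begin{proof}
For $F=\sum F_nz^n$, put $\|F\|_r=\sup|F_n|r^{|n|}$, where $|n|=\sum n_j$. For $X=\sum X_i\partial_i$, put $\|X\|_r=r^{-1}\max\|X_i\|_r$. Then $\|X(F)\|_r\le\|X\|_r\|F\|_r$.

A monomial field has the form $z^nz_i\partial_i$, where $n_i\ge-1$ and $n_j\ge0$ for $j\ne i$. Its \emph{degree} is $|n|$, and its \emph{weight} is the class of $n$ in $\Z^d/\Z\one$. Those of weight zero are the $u^lz_i\partial_i$ with $l\ge0$. We write $X=O(m)$ if all monomials of $X$ have degree at least $m$. In that case $\|X\|_{tr}\le t^m\|X\|_r$ for $t\le1$.

Multiplying $\theta$ by a constant, we assume $|\omega_i|\le1$. Put $\delta(n)=\max_{i,j}|n_i-n_j|$, with the $p$-adic absolute value. Both $\delta(n)$ and $|\langle n,\omega\rangle|$ are norms on $\Q_p^d/\Q_p\one$. So there is $c\in(0,1]$ with
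\begin{equation}\label{dioph}
|\langle n,\omega\rangle|\ge c\,\delta(n).
\end{equation}
Fix $0<\epsilon<c$ and $r_1>0$ with $\|\theta-S\|_{r_1}\le\epsilon$.

For $m=1,2,4,\dots$ we construct a radius $r_m$ and a conjugate $\theta_m=N_m+R_m$ of $\theta$ such that:
\begin{itemize}
\item $N_m=\sum_i\omega_{m,i}(u)z_i\partial_i$ has only monomials of degree less than $m$, and $\sum_i\omega_{m,i}(u)=0$;
\item $R_m=O(m)$ and $\|\theta_m-S\|_{r_m}\le\epsilon$.
\end{itemize}
We start with $\theta_1=\theta$ and $N_1=S$. Suppose that $\theta_m$ is given.

\medskip\noindent\emph{Step 1: the linearized equation.}
In this step all norms are taken at $r_m$. Put $N=N_m$ and $N'=\sum_i\omega_{m,i}'(u)z_i\partial_i$. Then $N(u)=N'(u)=0$ and $\|N'\|\le\epsilon r_m^{-d}$.

Let $n$ be the exponent of a monomial field of nonzero weight and degree less than $2m$. Let $R^n$ be the part of $R_m$ of the same weight as $n$ and of degree less than $2m$. Put $a=\sum_in_i\omega_{m,i}(u)$. The entries of $n$ lie in $[-1,2m]$ and are not all equal, so $\delta(n)\ge1/(2m+1)$. By \eqref{dioph},
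\[
\|a-a(0)\|=\Big\|\sum_i(n_i-n_1)(\omega_{m,i}(u)-\omega_i)\Big\|\le\epsilon\,\delta(n)<|a(0)|.
\]
Hence $a$ is invertible in $L[[u]]$, and $\|1/a\|\le A_m:=(2m+1)/c$.

Any field $X$ of weight $n$ satisfies $[N,X]=aX-X(u)N'$. Therefore
\[
W^n=\frac{R^n}{a}+\frac{R^n(u)}{a^2}\,N'
\]
solves $[N,W^n]=R^n$. It satisfies $W^n=O(m)$ and $\|W^n\|\le\epsilon A_m^2$. Let $W$ be the sum of the $W^n$ over these finitely many weights.

\medskip\noindent\emph{Step 2: the change of coordinates.}
Put $r_{2m}=A_m^{-2/m}r_m$, so that $\|W\|_{r_{2m}}\le\epsilon$. Define
\[
\phi_m(z)=z+W(z),\qquad\theta_{2m}=(D\phi_m)^{-1}\cdot(\theta_m\circ\phi_m).
\]
At radius $r_{2m}$ we have $\|F\circ\phi_m-F\|\le\epsilon\|F\|$ for all $F$, and the entries of $(D\phi_m)^{-1}-I$ have norm at most $\epsilon$. Since $\|\theta_m\|\le1$, we get $\|\theta_{2m}-S\|_{r_{2m}}\le\epsilon$. Moreover,
\[
\theta_{2m}=\theta_m-[\theta_m,W]+O(2m)=\theta_m-\sum_nR^n+O(2m).
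\]
So the part $N_{2m}$ of $\theta_{2m}$ of degree less than $2m$ has weight zero.

\medskip\noindent\emph{Step 3: the sum of the frequencies.}
Put $s(u)=\sum_i\omega_{2m,i}(u)$. There is a formal series $\tilde h$ with $\tilde h(0)\ne0$ such that $\tilde h\theta_{2m}$ has divergence zero. Let $h_0(u)$ be the sum of the terms of $\tilde h$ that are powers of $u$. Taking terms of weight zero, we see that the divergence of $h_0N_{2m}$ has no term of degree less than $2m$ in $z$. This divergence equals $\frac{d}{du}(uh_0s)$. Hence $s$ has no term of degree less than $2m$ in $z$, so $s=0$. This completes the induction.

\medskip
The series $\sum_{m=2^j}(\log A_m)/m$ converges, so $r_\infty=\lim r_m$ is positive. The maps $\phi_1\circ\phi_2\circ\phi_4\circ\dots\circ\phi_m$ converge formally to a map $\phi$ with $\|\phi-\mathrm{id}\|_{r_\infty}\le\epsilon$. It transforms $\theta$ into $\lim N_m$, whose norm at $r_\infty$ is at most $1$.
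\end{proof}

\section{Proof of Theorem \ref{A}}\label{sA}

\noindent(1)$\Rightarrow$(2). Let $D$ be movable and $\Lambda=H^0(V,D)\subset k(V)$. Let $E_n$ be the algebraic closure in $k(V)$ of the field generated by $\Lambda,f^*\Lambda,\dots,(f^{n-1})^*\Lambda$. The field $E_1$ has transcendence degree at least $1$.

If $E_d$ had transcendence degree less than $d$, then $E_n=E_{n+1}$ for some $n<d$. This gives $f^*E_n\subset E_n$, contrary to (1). Hence $\Lambda\cdot f^*\Lambda\cdots(f^{d-1})^*\Lambda$ defines a generically finite map. It is a space of sections of the divisor in (2), which is therefore big.

\medskip\noindent(2)$\Rightarrow$(3) is immediate.

\medskip\noindent(3)$\Rightarrow$(1). Suppose that $f$ is not primitive. Take an $f^*$-stable field $E$, algebraically closed in $k(V)$, with $0<\mathrm{trdeg}_kE<d$. Let $M\subset N^1(V)_\Q$ be spanned by the classes of the $D_\Lambda$ with $\Lambda\subset E$. By \eqref{DL}, $M$ is $f^*$-stable. By (3), some combination $\sum a_iD_{\Lambda_i}$ with $a_i\in\Z$ is big. Then $\sum|a_i|D_{\Lambda_i}$ is big, and by \eqref{DL} it equals $D_\Lambda$ for some $\Lambda\subset E$. Enlarging $\Lambda$, we may assume that it generates $E$.

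Now $\Lambda$ defines an $f$-equivariant fibration $\pi:V\rto B\subset\BP(\Lambda^\vee)$. Let $H$ be the hyperplane class of $B$. Choose a resolution $\nu:\tilde V\to V$ such that $\tilde\pi=\pi\circ\nu$ is a morphism. Then
\[
\nu^*D_\Lambda\equiv\tilde\pi^*H+\Delta,\qquad K_{\tilde V}\equiv\Delta',
\]
where $\Delta$ and $\Delta'$ are $\nu$-exceptional $\Q$-divisors. As $V$ is terminal, every exceptional prime divisor has positive coefficient in $\Delta'$. So $t\Delta'\ge\Delta$ for large $t$, and $tK_{\tilde V}+\tilde\pi^*H$ is big. Restricting to a general fiber of $\tilde\pi$, we find that this fiber is of general type. (This comparison follows \cite{AC08} and \cite{LB19}.)

By Lemma \ref{gentype}, there is a nonconstant $\phi\in k(V)$ with $f^*\phi=\phi$. Its polar divisor $D$ is movable and satisfies $f^*D=D$. Applying (3) to the line spanned by $D$ shows that $D$ is big. By Lemma \ref{finord}, $f$ has finite order, a contradiction.

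\medskip
The last assertion of Theorem \ref{A} follows from \cite{AC08}, \cite{BGR17}. \qed

\begin{proof}[Proof of Corollary \ref{Acor}]
Suppose that $f$ is not primitive. By Theorem \ref{A}, there is an $f^*$-stable subspace $M\subset N^1(V)_\Q$ containing a movable class and no big class. Let $C$ be the pseudo-effective cone. It is closed, contains no line, and its interior is the big cone. The space $M_\R$ misses this interior, so some nonzero linear form vanishes on $M$ and is nonnegative on $C$.

Thus $C\cap M_\R$ and $C^\vee\cap M^\perp$ are nonzero closed convex cones containing no line. They are preserved by $f^*$ and by its transpose, respectively. By the Perron--Frobenius theorem for cones \cite{Bi67}, each contains an eigenvector with positive eigenvalue. Hence the characteristic polynomials of $f^*$ on $M$ and on $N^1(V)_\Q/M$ both have a positive real root. They lie in $\Q[x]$ and their product is $\Phi_f$, contrary to the hypothesis.
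\end{proof}

\section{Proof of Theorem \ref{B}}\label{sB}

Let $\Omega$ generate $\sO_V(lK_V)$ for some $l\geq 1$. The pluricanonical representation has finite image \cite[Theorem 14.10]{Ue75}, so an iterate of $f$ preserves $\Omega$. In particular $\alpha_1\cdots\alpha_d$ is a root of unity.

\begin{lemma}
Condition {\rm(2)} of Theorem \ref{B} implies condition {\rm(1)}.
\end{lemma}

\begin{proof}
This is the argument of Ax and Brumer for Leopoldt's conjecture over abelian fields \cite{Ax65}, \cite{Bm67}. By Chebotarev's theorem, there is an unramified prime of $K(\alpha_1,\dots,\alpha_d)$ over $K$ at which the $\alpha_i$ are units and whose Frobenius element is a $d$-cycle. Number the $\alpha_i$ so that it sends $\alpha_i$ to $\alpha_{i+1}$, with indices modulo $d$.

The space $R\subset\Q_p^d$ of relations among the $\log\alpha_i$ contains $\one$ and is stable under the cyclic shift. If $\dim R>1$, then $R\otimes\Qb_p$ contains $(\xi^i)_i$ for some $\xi\ne1$ with $\xi^d=1$. Hence
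\[
\sum_{i=1}^{d-1}(\xi^i-1)\log\alpha_i=0.
\]
But $\alpha_1,\dots,\alpha_{d-1}$ are multiplicatively independent algebraic numbers. By Brumer's theorem \cite{Bm67}, their $p$-adic logarithms are linearly independent over $\Qb$. This is a contradiction, so $\dim R=1$.
\end{proof}

From now on we assume (1). Enlarge $K$ so that it contains the $\alpha_i$. The embedding maps $K$ into a finite extension $L$ of $\Q_p$, whose ring of integers we denote by $\sO$. Extend it to an embedding of the algebraic closure $\overline K\subset k$ into $\Qb_p$.

\medskip\noindent\emph{Step 1: a vector field.}
Choose an iterate $g=f^m$ which fixes $o$, is a local isomorphism there, and preserves $\Omega$, and whose multipliers are congruent to $1$ modulo $p^2$ and have product $1$. Let $\omega_1,\dots,\omega_d$ be their logarithms. By (1), the $\Q_p$-linear relations among the $\omega_i$ are the multiples of $\one$. In particular the $\omega_i$ are distinct.

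Choose a smooth affine neighborhood $U$ of $o$ on which $g$ is regular, and \'etale coordinates $z$ on $U$ that are centered at $o$ and diagonalize $Dg$, all defined over $K$. After dividing $z$ by a high power of $p$, we may assume the following:
\begin{itemize}
\item $z$ identifies a neighborhood of $o$ in $U(L)$ with $\sO^d$;
\item $K[U]$ lies in the Tate algebra $L\langle z\rangle$;
\item $g(z)\in z+p^2\sO\langle z\rangle^d$.
\end{itemize}
We use the interpolation of Bell and Poonen \cite{Be06}, \cite{Po14}. The operator $\theta=\log g^*$ on $L\langle z\rangle$ has norm at most $|p|^2$, and
\begin{equation}\label{flow}
F(g^n(x))=\sum_{j\ge0}\frac{n^j}{j!}\,(\theta^jF)(x)\qquad(x\in\sO^d,\ n\ge0).
\end{equation}
The right side is a power series in $n$ that converges on $\Z_p$. By Strassman's theorem, such a series vanishes identically if it has infinitely many zeros in $\Z_p$. So the identities saying that $\exp(n\theta)$ is a ring homomorphism hold for all $n\in\Z_p$. Differentiating at $n=0$ shows that $\theta$ is a vector field. Its linear part is $\sum\omega_iz_i\partial_i$.

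An $l$th root of a scalar multiple of $\Omega$ is a formal volume form at $o$. It is $g$-invariant because $\det Dg=1$ at $o$. By the same differentiation, it is $\theta$-invariant. Proposition \ref{NF} now gives convergent coordinates $\zeta$ in which
\[
\theta=\sum_i\omega_i(u)\zeta_i\frac{\partial}{\partial\zeta_i},\qquad u=\zeta_1\cdots\zeta_d,\qquad\theta(u)=0.
\]

\noindent\emph{Step 2: choice of a point.}
Fix a small ball $\mathcal B$ around $o$ on which $\zeta$ is a coordinate system and all elements of $K[U]$ are convergent series in $\zeta$. By \eqref{dioph} and $\sum\omega_i(u)=0$, we may shrink it so that
\begin{equation}\label{nonres}
\langle n,\omega(u(x))\rangle\ne0\qquad\text{for all }x\in\mathcal B\text{ and }n\in\Z^d\setminus\Z\one.
\end{equation}
By Lemma \ref{perdiv}, there are finitely many periodic prime divisors defined over $\overline K$. A nonzero convergent series cannot vanish on $p^N\Z^d$. So we can choose $x\in\mathcal B$ with $z(x)\in\Z^d$ and $u(x)\ne0$, lying on none of these divisors. As $z$ is \'etale, $x\in V(\overline K)$.

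Let $Z$ be the Zariski closure of $\{g^n(x)\}_{n\ge0}$. By \eqref{flow} and Strassman's theorem, a closed subset containing $g^n(x)$ for infinitely many $n$ contains $Z$. In particular $Z$ is irreducible.

\medskip\noindent\emph{Step 3: $\dim Z\ge d-1$.}
We argue as in \cite[Section 2]{ABR11}. Let $F\in L[U]$ vanish on $Z$, and write $F=\sum F_n\zeta^n$. Put $b_n=F_n\zeta(x)^n$ and $a_n=\langle n,\omega(u(x))\rangle$. Then $b_n\to0$, and the $a_n$ lie in a compact subset of $L$. By \eqref{flow},
\[
\sum_nb_na_n^j=(\theta^jF)(x)=0\qquad\text{for all }j\ge0.
\]
Polynomials are dense in the continuous $L$-valued functions on a compact subset of $L$ \cite{Kp50}. Hence $\sum b_n\chi(a_n)=0$ for every continuous $\chi$. Taking characteristic functions of shrinking discs, we get $\sum_{a_n=a}b_n=0$ for every $a\in L$.

By \eqref{nonres}, $a_n=a_{n'}$ if and only if $n-n'\in\Z\one$. Therefore $F$ vanishes at all points
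\[
(t_1\zeta_1(x),\dots,t_d\zeta_d(x)),\qquad t_i\in\sO^\times,\quad t_1\cdots t_d=1.
\]
Since $u(x)\ne0$, these points form an $L$-analytic manifold of dimension $d-1$. So $\dim Z\ge d-1$.

\medskip\noindent\emph{Step 4: conclusion.}
If $Z$ were a divisor, it would be $g$-invariant, hence a periodic prime divisor through $x$. This was excluded, so $Z=V$. The points where one of the first $m$ successive applications of $f$ is undefined lie in a proper closed subset. By Step 2, this subset contains $g^n(x)$ for only finitely many $n$. Thus $g^n(x)\in Z_f$ for large $n$. \qed

\section{Proof of Theorem \ref{C}}\label{sC}

Let $V$ be of Wehler type and $\Gamma=\Bir(V)$. For $S\subset\{0,\dots,d\}$, put $\Gamma_S=\langle\iota_j\mid j\in S\rangle$. Let $h_j$ be the class of a fiber of $x_j$. We use the following theorem of Cantat and Oguiso \cite[Theorems 1.3 and 3.3]{CO15}, which passes from $\C$ to $k$ by the Lefschetz principle.

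\begin{theorem}\label{CO}
\begin{enumerate}
\item The $h_j$ form a basis of $N^1(V)$ and span the nef cone.
\item $\Gamma$ is the free product of the $\langle\iota_j\rangle$. We have $\iota_j^*h_i=h_i$ for $i\ne j$, and $\iota_j^*h_j=-h_j+2\sum_{i\ne j}h_i$.
\item The $\Gamma$-orbit of the class of a movable divisor meets the nef cone.
\end{enumerate}
\end{theorem}

Write a class as $D=\sum c_j(D)h_j$. The action in (2) is dual to the geometric representation of the universal Coxeter group. So the stabilizer of a nef class $D$ is $\Gamma_S$, where $S=\{j\mid c_j(D)=0\}$ \cite[Theorem 5.13]{Hum90}.

\begin{lemma}\label{two}
Let $D$ be effective and $i\ne j$. Then $c_i(D)+c_j(D)\ge0$, with equality only if $c_i(D)=c_j(D)=0$.
\end{lemma}

\begin{proof}
The intersection number of $D$ with $\prod_{l\ne i,j}h_l$ is $2(c_i+c_j)$, which gives the inequality. Suppose that $c_j=-c_i$, and choose $l\ne i,j$. For $n\in\Z$, the operator $(\iota_j^*\iota_i^*)^n$ leaves $c_i$ and $c_j$ unchanged and adds $4nc_i$ to $c_l$. The resulting classes are effective, so $c_i+c_l+4nc_i\ge0$ for all $n$. Hence $c_i=0$.
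\end{proof}

\begin{lemma}\label{para}
Let $D$ be movable and $f\in\Gamma$. If $D+f^*D$ is not big, then $f$ is conjugate to an element of $\Gamma_S$ for a proper subset $S\subset\{0,\dots,d\}$.
\end{lemma}

\begin{proof}
Choose $\gamma\in\Gamma$ such that $\gamma^*(D+f^*D)$ is nef. It is not big, so two of its coordinates vanish, say $c_i$ and $c_j$. By Lemma \ref{two}, these coordinates vanish for both $\gamma^*D$ and $\gamma^*f^*D$, so $\iota_i^*$ fixes both classes. Hence some $\sigma\neq1$ in $\Gamma$ fixes the classes of both $D$ and $f^*D$.

After conjugating $f$ and $\sigma$, we may assume that $D$ is nef. Its stabilizer is $\Gamma_S$ with $S$ proper, and it contains $\sigma$ and $f\sigma f^{-1}$. Suppose that $f\notin\Gamma_S$. Write $f=af'b$, where $a,b\in\Gamma_S$ and the reduced word $f'$ begins and ends with letters outside $S$. There is then no cancellation in $f'\cdot(b\sigma b^{-1})\cdot f'^{-1}$, so this element is not in $\Gamma_S$. This is a contradiction.
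\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Condition (3) says that $f$ is not conjugate into any $\Gamma_S$ with $S$ proper. Clearly (1) implies (2). If $j\notin S$, then $\Gamma_S$ preserves the function $x_j$, so (2) implies (3).

Assume (3). An element of finite order in $\Gamma$ is trivial or conjugate to some $\iota_j$, so $f$ has infinite order. By Lemma \ref{para}, $D+f^*D$ is big for every movable $D$. So $f$ is primitive by Theorem \ref{A}. The last assertion follows from \cite{AC08}, \cite{BGR17}.
\end{proof}

\begin{remark}\label{samepoly}
Let $f_1=\iota_0\sigma_1$ and $f_2=\iota_0\sigma_2$, where $\sigma_1=\iota_1\cdots\iota_{d-1}\iota_d\iota_{d-1}\cdots\iota_1$ and $\sigma_2=\iota_1\iota_2\iota_1\cdots\iota_1$ has length $3^{d-1}$. By Theorem \ref{C}, $f_1$ is primitive and $f_2$ is not. In the geometric representation, each $\sigma_i$ is the reflection in a root that does not involve the $0$th simple root and whose coefficients add up to $3^{d-1}$. It follows that
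\[
\Phi_{f_1}=\Phi_{f_2}=(x-1)^{d-1}\big(x^2-(4\cdot9^{d-1}-2)x+1\big).
\]
\end{remark}

\section{Proof of Theorem \ref{D}}\label{sD}

\subsection{Proof of (1)}
Put $s_i=\iota_i$ for $1\le i\le d-1$, and $s_d=\iota_0\iota_d\iota_0$. We first find a common fixed point of these involutions with a large linear isotropy group.

\begin{lemma}\label{fixed}
There is a dense open subset $\mathcal U\subset P$, defined over $\Q$, such that each $V\in\mathcal U(k)$ is of Wehler type and has a point $o$ with the following properties. All $s_i$ are regular at $o$ and fix it. Their differentials $\tau_i$ generate an infinite group $G\subset\mathrm{GL}(T_oV)$, and $G$ acts irreducibly on $\fsl(T_oV)$.
\end{lemma}

\begin{proof}
By Jordan's theorem, there is $J$ such that every finite subgroup of $\mathrm{GL}_d(k)$ has a normal abelian subgroup of index at most $J$. Consider the following conditions on a pair $(V,o)$.
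\begin{enumerate}
\item[(a)] The fiber of $p_0$ through $o$ consists of two distinct points $o,o'$. The fibers of $p_1,\dots,p_{d-1}$ through $o$, and the fiber of $p_d$ through $o'$, are finite. All $s_i$ fix $o$.
\item[(b)] The operators $\mathrm{Ad}(\tau_i)$ generate the algebra $\mathrm{End}(\fsl(T_oV))$.
\item[(c)] $(\tau_2\tau_d)^{J!}\ne1$.
\end{enumerate}
Under (a), the $s_i$ are regular at $o$. The functions $y=(x_1,\dots,x_d)$ are local coordinates there, and $s_i$ changes only $x_i$. So $\tau_i-1$ has rank at most one.

Conditions (a)--(c) imply that $G$ is infinite. Otherwise let $A\subset G$ be a normal abelian subgroup of index at most $J$. Its centralizer in $\fsl(T_oV)$ is nonzero and $G$-stable, so by (b) the group $A$ consists of scalars. Then $(\tau_2\tau_d)^{J!}$ is a scalar. It has the eigenvalue $1$ because $d\ge3$, and this contradicts (c).

The $V$ that admit a point satisfying (a)--(c) form a constructible subset of $P$ defined over $\Q$. The manifolds of Wehler type contain a dense open subset \cite{CO15}, which we may take to be defined over $\Q$, since their locus is stable under field automorphisms. So it suffices to verify (a)--(c) on a nonempty Euclidean open subset of $P(\C)$.

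Consider the hypersurface $V_0$ given by $q(y)+x_0+x_0^2\,q'(y)=0$, where
\[
q=\sum_{i=1}^{d-1}x_i^2-\sum_{i=1}^{d-2}x_ix_{i+1}+x_1x_d,\qquad q'=x_d^2+2x_2x_d.
\]
Let $o$ and $o'$ be the points with $y=0$ and $x_0=0,\infty$. Near $o$ the equation is monic of degree two in $x_i$ for $i<d$. Near $o'$, after division by $x_0^2$, it is monic of degree two in $x_d$. So (a) holds. Taking the sum of the two roots, we find $\tau_i=1-v_i\otimes\ell_i$, where
\[
v_i=\partial/\partial x_i,\qquad\ell_i=\partial q/\partial x_i\ \ (i<d),\qquad\ell_d=\partial q'/\partial x_d.
\]
Identify $T_oV_0$ with $\C^d$ by $v_i=e_i-e_{i+1}$ for $i<d$ and $v_d=e_1$. Then $\ell_i=e_i^*-e_{i+1}^*$ for $i<d$, and $\ell_d=2(e_1^*+e_2^*)$. Thus $\tau_1,\dots,\tau_{d-1}$ generate the permutation matrices, and
\[
(\tau_2\tau_d)^2=1+2(E_{12}-E_{13}),
\]
where the $E_{ab}$ are the matrix units. This proves (c).

The Lie algebra $\mathfrak g$ of the Zariski closure of $G$ contains $E_{ab}-E_{ac}$ for all distinct $a,b,c$. It also contains
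\[
[E_{ab}-E_{ac},\,E_{ba}-E_{bc}]=(E_{aa}-E_{ac})-(E_{bb}-E_{bc}).
\]
These matrices span $\mathfrak p=\{X\in\fsl_d\mid X\one=0\}$. Conjugating by $\tau_d$, we see that $\mathfrak g$ contains $\mathfrak p'=\{X\in\fsl_d\mid X(\one-4e_1)=0\}$. As $d\ge3$, the values of a traceless matrix on two independent vectors can be prescribed freely. Hence $\mathfrak p+\mathfrak p'=\fsl_d$. So $G$ acts irreducibly on $\fsl_d$, and Burnside's theorem gives (b).

Finally, deform $V_0$ in $P(\C)$. The equations $s_i^*x_i=x_i$ for a common fixed point have linear parts $-\ell_1,\dots,-\ell_d$, and these are independent. By the implicit function theorem, the fixed point persists. The other requirements in (a)--(c) are open conditions.
\end{proof}

Let $V\in\mathcal U(k)$, and let $o$ and $G$ be as in Lemma \ref{fixed}. We look for a suitable element of $G$ in its $p$-adic closure, as Prasad and Rapinchuk do in \cite{PR03}.

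Let $K$ be a finitely generated field of definition of $V$ and $o$, and fix a $K$-basis of $T_oV$. By Cassels' theorem \cite{Cs76}, there is an embedding $K\hookrightarrow\Q_p$ under which all $\tau_i$ lie in $\mathrm{GL}_d(\Z_p)$. The closure $\overline G$ is an infinite compact $p$-adic Lie group, and its elements have determinant $\pm1$. Its Lie algebra is a nonzero $G$-stable subspace of $\fsl_d(\Q_p)$, hence all of $\fsl_d(\Q_p)$. So $\overline G$ contains an open subgroup of $\mathrm{SL}_d(\Z_p)$.

Let $L/\Q_p$ be unramified of degree $d$, with a normal basis $\beta_1,\dots,\beta_d$. Put $\omega_i=\beta_i-\frac1d\sum_j\beta_j$. The $\omega_i$ are distinct and span a $\Q_p$-space of dimension $d-1$. Multiplication by $\omega_1$ on $L\simeq\Q_p^d$ is a traceless matrix $X$ with eigenvalues $\omega_i$. For large $N$ we have $\exp(p^NX)\in\overline G$.

Simple eigenvalues vary continuously in $L$, and linear independence over $\Q_p$ is an open condition in $L$. Hence there is a nonempty open set $\mathcal W\subset\overline G$, consisting of the elements near $\exp(p^NX)$, whose eigenvalues satisfy condition (1) of Theorem \ref{B}.

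It remains to ensure primitivity. Put $t=s_1s_2\cdots s_d$. Let $\Sigma$ be the semigroup generated by
\[
t,\qquad ts_2t,\qquad ts_2s_js_2t\quad(j\ne2).
\]
Each of these is a reduced word in the $\iota_j$ that begins with $\iota_1$, ends with $\iota_0$ and contains every letter. The same holds for their products. So all elements of $\Sigma$ are primitive by Theorem \ref{C}.

The group generated by $\Sigma$ is $\langle s_1,\dots,s_d\rangle$, and a closed subsemigroup of a compact group is a subgroup. Hence the differentials of the elements of $\Sigma$ are dense in $\overline G$. Infinitely many $f\in\Sigma$ thus have their differential in $\mathcal W$. For each of them, $Z_f\ne\emptyset$ by Theorem \ref{B}\,(1). \qed

\subsection{Proof of (2)}
Define points $o_n\in\{0,\infty\}^{d+1}$ as follows. Let $o_0=(0,\dots,0)$, and obtain $o_{n+1}$ from $o_n$ by changing the coordinate with index $n$ modulo $d+1$. These points form a cycle of length $2d+2$ in the cube $\{0,\infty\}^{d+1}$, and no other edge of the cube joins two of them. Let $\mathcal L$ be the vector space of forms $F$ of multidegree $(2,\dots,2)$ that vanish at all $o_n$.

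At a vertex of the cube, use $x_j$ or $1/x_j$ as local coordinates. The linear terms of $F$ at that vertex are then indexed by the edges through it. The coefficient of an edge is the coefficient of one monomial of $F$, and it is the same at both ends. Distinct edges correspond to distinct monomials, and these coefficients are independent coordinates on $\mathcal L$.

Let $a_n$ be the coefficient of the edge $o_no_{n+1}$. If all $a_n$ are nonzero, the successive involutions in $w$ map $o_n$ to $o_{n+1}$ and are local isomorphisms there. So $o_0$ is a periodic point, fixed by $w^2$.

\begin{lemma}\label{galois}
The characteristic polynomial of $Dw^2$ at $o_0$ has Galois group $S_d$ over the function field $K(\mathcal L)$.
\end{lemma}

\begin{proof}
Follow a tangent vector along the cycle. Denote its components at $o_n$ by $Y_n,\dots,Y_{n+d}$, where $Y_j$ belongs to the factor with index $j$ modulo $d+1$. This is consistent, since the step from $o_n$ to $o_{n+1}$ changes only one component. The tangent space at $o_n$ is given by
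\[
a_nY_n+\sum_{i=1}^{d-1}b_{n,i}Y_{n+i}+a_{n-1}Y_{n+d}=0,
\]
where the $b_{n,i}$ are coefficients of distinct edges outside the cycle. Therefore $Dw^2=C_{2d+1}\cdots C_0$, where $C_n$ is the companion matrix of this recurrence. The last rows of the $C_n$ are subject to a single constraint, $\prod_n(-a_n/a_{n-1})=1$, which says that $\det Dw^2=1$. The field $K(\mathcal L)$ is purely transcendental over the field that these rows generate.

The map $(C_0,\dots,C_{d-1})\mapsto C_{d-1}\cdots C_0\in\mathrm{GL}_d$ is birational. Indeed, a generic matrix expresses $Y_d,\dots,Y_{2d-1}$ in terms of $Y_0,\dots,Y_{d-1}$. Any $d$ consecutive $Y_j$ among these then form a basis, and this determines the $C_n$. So we may use $Dw^2\in\mathrm{SL}_d$ and $C_d,\dots,C_{2d+1}$ as independent parameters. Hence $K(\mathcal L)$ is purely transcendental over $K(\mathrm{SL}_d)$. The characteristic polynomial of the generic element of $\mathrm{SL}_d$ has Galois group $S_d$, and the lemma follows.
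\end{proof}

Let $\mathcal J\subset P\times(\BP^1)^{d+1}$ be the closure of the set of pairs $(\gamma V,\gamma o_0)$, where $\gamma\in\mathrm{PGL}_2^{d+1}$ and $V$ is defined by a general $F\in\mathcal L$. It is geometrically irreducible and defined over $\Q$.

By Lemma \ref{galois}, $1$ is not a multiplier of $o_0$ for general $F$. So this fixed point of $w^2$ is isolated, and it persists under all small deformations of $V$ in $P(\C)$. Along the deformed cycle each coordinate changes twice, so it takes just two values. These can be moved to $0$ and $\infty$, so the deformed pair lies in $\mathcal J$. Thus $\mathcal J\to P$ is dominant and generically finite.

The characteristic polynomial of $Dw^2$ has Galois group $S_d$ over $K(\mathcal J)$, because this is so over the larger field $K(\mathrm{PGL}_2^{d+1}\times\mathcal L)$. We now apply Hilbert's irreducibility theorem \cite[Chapter 3]{Se08}. Every $V\in P(K)$ outside a thin set is of Wehler type and has a periodic point $o$ whose multipliers have Galois group $S_d$ over the number field $K(o)$.

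The multiplicative relations among these multipliers span an $S_d$-stable subspace of $\Q^d$ containing $\one$. This subspace is $\Q\one$ or $\Q^d$. In the second case the multipliers would be roots of unity and the Galois group would be abelian, which is false for $d\ge3$. So they generate a group of rank $d-1$. Since $w$ is primitive by Theorem \ref{C}, Theorem \ref{B}\,(2) gives a Zariski dense orbit in $V(\Qb)$. \qed

\begin{thebibliography}{BGR17}

\bibitem[ABR11]{ABR11} E. Amerik, F. Bogomolov, M. Rovinsky, \emph{Remarks on endomorphisms and rational points}, Compos. Math. 147 (2011), 1819--1842.

\bibitem[AC08]{AC08} E. Amerik, F. Campana, \emph{Fibrations m\'eromorphes sur certaines vari\'et\'es \`a fibr\'e canonique trivial}, Pure Appl. Math. Q. 4 (2008), 509--545.

\bibitem[Ax65]{Ax65} J. Ax, \emph{On the units of an algebraic number field}, Illinois J. Math. 9 (1965), 584--589.

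\bibitem[Be06]{Be06} J. Bell, \emph{A generalised Skolem--Mahler--Lech theorem for affine varieties}, J. London Math. Soc. 73 (2006), 367--379.

\bibitem[BGR17]{BGR17} J. Bell, D. Ghioca, Z. Reichstein, \emph{On a dynamical version of a theorem of Rosenlicht}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 17 (2017), 187--204.

\bibitem[Bi67]{Bi67} G. Birkhoff, \emph{Linear transformations with invariant cones}, Amer. Math. Monthly 74 (1967), 274--276.

\bibitem[Bm67]{Bm67} A. Brumer, \emph{On the units of algebraic number fields}, Mathematika 14 (1967), 121--124.

\bibitem[Br71]{Br71} A. D. Bruno, \emph{Analytic form of differential equations}, Trans. Moscow Math. Soc. 25 (1971), 131--288.

\bibitem[Ca10]{Ca10} S. Cantat, \emph{Invariant hypersurfaces of endomorphisms and meromorphic maps}, Math. Res. Lett. 17 (2010).

\bibitem[CO15]{CO15} S. Cantat, K. Oguiso, \emph{Birational automorphism groups and the movable cone theorem for Calabi-Yau manifolds of Wehler type via universal Coxeter groups}, Amer. J. Math. 137 (2015), 1013--1044.

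\bibitem[Cs76]{Cs76} J. W. S. Cassels, \emph{An embedding theorem for fields}, Bull. Austral. Math. Soc. 14 (1976), 193--198.

\bibitem[Hum90]{Hum90} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[Ka08]{Ka08} Y. Kawamata, \emph{Flops connect minimal models}, Publ. Res. Inst. Math. Sci. 44 (2008), 419--423.

\bibitem[Kp50]{Kp50} I. Kaplansky, \emph{The Weierstrass theorem in fields with valuations}, Proc. Amer. Math. Soc. 1 (1950), 356--357.

\bibitem[LB19]{LB19} F. Lo Bianco, \emph{On the primitivity of birational transformations of irreducible holomorphic symplectic manifolds}, Int. Math. Res. Not. (2019), 1--32.

\bibitem[MX25]{MX25} Y. Matsuzawa, J. Xie, \emph{Arithmetic degree and its application to Zariski dense orbit conjecture}, arXiv:2409.06160.

\bibitem[OA26]{OA26} OpenAI, \emph{Numerical semiampleness of nef adjoint divisors}, preprint, October 2026.

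\bibitem[Og18]{Og18} K. Oguiso, \emph{A criterion for the primitivity of a birational automorphism of a Calabi-Yau manifold and an application}, arXiv:1612.09016.

\bibitem[Og26]{Og26} K. Oguiso, \emph{On algebraic dynamics of birational automorphisms of Calabi-Yau manifolds and the universal Coxeter groups}, arXiv:2609.38906.

\bibitem[Po14]{Po14} B. Poonen, \emph{$p$-adic interpolation of iterates}, Bull. Lond. Math. Soc. 46 (2014), 525--527.

\bibitem[PR03]{PR03} G. Prasad, A. S. Rapinchuk, \emph{Existence of irreducible $\R$-regular elements in Zariski-dense subgroups}, Math. Res. Lett. 10 (2003), 21--32.

\bibitem[Ro56]{Ro56} M. Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. 78 (1956), 401--443.

\bibitem[Se08]{Se08} J.-P. Serre, \emph{Topics in Galois theory}, 2nd ed., A K Peters, 2008.

\bibitem[Ue75]{Ue75} K. Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. 439, Springer, 1975.

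\bibitem[Zh09]{Zh09} D.-Q. Zhang, \emph{Dynamics of automorphisms on projective complex manifolds}, J. Differential Geom. 82 (2009), 691--722.

\end{thebibliography}

\end{document}
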